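\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\OO}{\mathcal O}
\newcommand{\Hi}{\mathcal H}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks[2]

\title[Seventeen limit cycles with a cubic switching curve]{Seventeen limit cycles in piecewise linear differential systems with a cubic switching curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a planar piecewise linear differential system with two zones separated by the curve $y=x^3$ can have $17$ hyperbolic crossing limit cycles. The same holds for $y=x^n$, for every odd $n\ge3$. The previous lower bounds were $8$ for the cubic and $9$ for odd $n\geq5$. The cycles bifurcate from a linear center whose ellipses are thin and tilted, so that some of them meet the switching curve six times. A Melnikov function accounts for fifteen cycles, and two more appear near an ellipse tangent to the curve.
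\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Piecewise linear differential systems are the simplest models of devices with switches, see \cite{BBCK}. A linear system has no limit cycles, but two linear systems glued along a curve may have several, and the analogue of Hilbert's 16th problem asks how many. When the curve is a straight line there are examples with three crossing limit cycles \cite{LP}, and there is a uniform upper bound \cite{CFN}; see also the recent preprint \cite{XY}. When the curve can be chosen freely there is no bound \cite{NP}. Lower bounds in terms of the degree of an algebraic switching curve are given in \cite{GTZ,Nov}.

Here the curve is fixed. We consider the systems
\begin{equation}\label{eq:1}
(\dot x,\dot y)=\begin{cases}X^+(x,y),& y>x^n,\\ X^-(x,y),& y<x^n,\end{cases}
\end{equation}
where $X^\pm$ are affine vector fields. A \emph{crossing limit cycle} is an isolated periodic orbit which meets the switching curve, and does so only at points where $X^+$ and $X^-$ are transversal to it and point to the same side. The \emph{Hilbert number} $\Hi(n)$ is the supremum of the number of crossing limit cycles of the systems \eqref{eq:1}.

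Bastos, Buzzi, Llibre and Novaes \cite{BBLN} computed the second order Melnikov function for nonlinear switching manifolds and deduced that $\Hi(3)\ge7$. Andrade, Cespedes, Cruz and Novaes \cite{ACCN} carried the analysis to order six, and obtained $\Hi(3)\geq8$ and $\Hi(n)\geq9$ for odd $n\geq5$. As far as we know these are the best bounds in the literature; see \cite{SC} for the related curves $y^k=x^n$. Our main result is the following.

\begin{mtheorem}\label{main}
For every odd $n\ge3$ there is a system \eqref{eq:1} with at least $17$ hyperbolic crossing limit cycles. Five of them cross the switching curve twice, two cross it four times, and ten cross it six times. Thus $\Hi(n)\geq17$, and in particular $\Hi(3)\geq17$.
\end{mtheorem}

The papers \cite{ACCN,BBLN} perturb the center $\dot x=y$, $\dot y=-x$, whose periodic orbits meet the curve twice. We perturb a center which has two ellipses tangent to the curve. The bifurcation function then has three analytic branches, and one parameter can produce zeros on several of them. In Section \ref{sec:mel} we compute this function and relate it to limit cycles (Theorem \ref{main2}). In Section \ref{sec:proof} we count its zeros when the ellipses are very thin, and so prove Theorem \ref{main}.

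Several ingredients come from earlier work. The second order term in Proposition \ref{second} is the correction to the averaged function found in \cite{BBLN}. Expansions of Melnikov functions at a singular level, with cycles counted on both sides of it, are familiar from the study of smooth and piecewise smooth double loops \cite{HZ,LH}. Our treatment of nearly tangent orbits uses the idea of the discontinuity mapping, see \cite{BBCK}. We prove no upper bound, so the exact value of $\Hi(3)$ remains open.

\section{Melnikov functions for a tilted linear center}\label{sec:mel}

From now on $n\ge3$ is odd and $m=n-1$. Given $1<a<n$ and $\rho>a$, define $c$ and $\eta>0$ by
\[
c=\frac{n(1+a)}{n+1},\qquad \eta^2=na-c^2=\frac{n(n-a)(na-1)}{(n+1)^2},
\]
and put
\begin{align*}
Q(\tau)&=(\tau-c)^2+\eta^2, & H(x,y)&=x^2Q(y/x)=y^2-2cxy+nax^2,\\
\chi(\tau)&=(\tau-1)(\tau-\rho), & W(x,y)&=x^2\chi(y/x)=(y-x)(y-\rho x).
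\end{align*}
The unperturbed system is the center $X=(-H_y,H_x)$, which turns counterclockwise along the ellipses $H=E$.

In functions of the single variable $x$, the letter $\tau$ stands for the slope $x^m$ of the point $(x,x^n)$. The even polynomial $h(x)=H(x,x^n)$ satisfies
\[
h'(x)=2nx(\tau-1)(\tau-a).
\]
Its positive critical values are
\begin{equation}\label{E1}
E_1=h(a^{1/m})=\frac{m\,a^{1+2/m}(n-a)}{n+1}\qquad\text{and}\qquad E_2=h(1)>E_1 .
\end{equation}
For $E\in\Omega=(0,\infty)\setminus\{E_1,E_2\}$ the positive roots of $h(x)=E$ are
\[
x_1<1\ \text{ if }E<E_2,\qquad x_2\in(1,a^{1/m})\ \text{ if }E_1<E<E_2,\qquad x_3>a^{1/m}\ \text{ if }E>E_1.
\]
Summing over those that exist, we define
\begin{equation}\label{J}
J[f](E)=\sum_j\frac{f(x_j)}{|h'(x_j)|},\qquad\text{so that}\qquad J[f]'=J\big[(f/h')'\big].
\end{equation}

We need two particular functions. For the first, let
\begin{gather*}
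b=\Big(\frac1n,a\Big),\qquad k=\frac{2(na-1)}{n+1},\qquad r(x)=\frac{x(\tau-\rho)}{2n},\\
Z(\tau)=\frac{km}{2n}(a-\rho)\tau-(\tau-a)\Big[\Big(a-\frac1n\Big)(\tau-\rho)+\Big(a-\frac\rho n\Big)(\tau-1)\Big],
\end{gather*}
and define the even rational function
\begin{equation}\label{N}
N(x)=\frac13\left[W(b)(\tau-a)+2H(b)\,r'(x)+\frac{k}{2n}\,\frac{d}{dx}\Big(\frac{xZ(\tau)}{\tau-1}\Big)\right].
\end{equation}
Since $1<a<\rho$, we have $Z(1)<0$. Hence $N$ has a double pole at $x=1$ with positive leading coefficient, and
\begin{equation}\label{pole}
J[N](E_2-w)\sim Cw^{-3/2}\quad\text{as }w\to0^+,\qquad C>0 .
\end{equation}

For the second function, let
\begin{equation}\label{K}
G_j(E)=\int_{-\infty}^{x_j^m}\frac{\chi\,d\tau}{2Q^2},\qquad
K=\int_{-\infty}^{\infty}\frac{\chi\,d\tau}{2Q^2}=\frac{\pi(\chi(c)+\eta^2)}{4\eta^3}.
\end{equation}
Then
\begin{equation}\label{N0}
E^2G_j'(E)=\frac{N_0(x_j)}{h'(x_j)},\qquad\text{where}\quad N_0(x)=\frac m2\,x^{n+2}\chi(\tau).
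\end{equation}
Assume that $K\ne0$. With $S=G_2+G_3-2G_1-K$ and $D=G_3-G_2$, put
\[
B(E)=\begin{cases}
E^2G_1',&0<E<E_1,\\
E^2\big(G_1'+(S'D-SD')/K\big),&E_1<E<E_2,\\
E^2G_3',&E>E_2.
\end{cases}
\]

Our bifurcation function is
\begin{equation}\label{F}
F(E)=\al J[N](E)+J[x^2P(\tau)](E)+B(E)+\delta E,
\end{equation}
where $\al,\delta\in\R$ and $P$ is a polynomial of degree at most $3$. It is analytic on $\Omega$. Its restriction to $(E_2,\infty)$ involves only $x_3$, and so continues analytically across $E_2$. We write $F(E_2^+)$ for the value of this continuation at $E_2$.

\begin{mtheorem}\label{main2}
Let $1<a<n$, $\rho>a$, $K\neq0$ and $\al\ne0$. Assume that $F$ has $d$ zeros of odd multiplicity in $\Omega$.
\begin{itemize}
\item[{\bf i.}] Some system \eqref{eq:1} has $d$ hyperbolic crossing limit cycles, one for each zero. The cycle has six crossing points if the zero lies in $(E_1,E_2)$, and two otherwise.
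\item[{\bf ii.}] If moreover $\al F(E_2^+)>0$, the system can be chosen to have two further hyperbolic crossing limit cycles, each with four crossing points.
\end{itemize}
\end{mtheorem}

We first describe the systems. The linear forms $H_x,H_y$ are independent. So to each polynomial $U$ of degree at most $2$ with $U(0)=0$ we can assign, linearly in $U$, an affine field $Y[U]$ such that $\nabla H\cdot Y[U]=U$, with $Y[U]$ linear when $U$ is a quadratic form. Writing $z=(x,y)$, consider
\begin{equation}\label{sys}
\dot z=X^\pm(z)=X(z)\pm\ep\,Y[U_\mu](z)+\ep^2\gamma z\qquad\text{for }\ \pm g_\mu(z)>0,
\end{equation}
where
\[
g_\mu=y-a\mu+\lambda\mu^3-\Big(x-\frac\mu n\Big)^n,\qquad
U_\mu=W+\mu\,X\cdot\nabla\Big(\frac{y-\rho x}{2n}\Big)+\mu^2\widetilde W .
\]
Here $\gamma,\lambda\in\R$, and $\widetilde W=x^2\widetilde\chi(y/x)$ is a quadratic form. A translation takes \eqref{sys} to the form \eqref{eq:1}. We parametrize the switching curve by $z_\mu(x)=(x,x^n)+\mu b-(0,\lambda\mu^3)$ and put $h_\mu=H\circ z_\mu$. On this curve $X\cdot\nabla g_\mu=h_\mu'$.

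For $E$ in a compact subset of $\Omega$ and $\mu,\ep$ small, the orbit starting on the negative $y$-axis at the level $H=E$ crosses the curve transversally and returns to that half-axis. The increment of $H$ is an analytic function
\[
\Delta(E,\mu,\ep)=\ep\Delta_1(E,\mu)+\ep^2\Delta_2(E,\mu)+\OO(\ep^3),\qquad
\Delta_1=\oint_{H=E}\sgn(g_\mu)\,U_\mu\,dt,
\]
where $t$ is the time of $X$.

\begin{proposition}\label{first}
We have $\Delta_1=4\mu^3J[N+x^2\widetilde P(\tau)]+\OO(\mu^4)$, where $\widetilde P=(\tau-a)\widetilde\chi+\lambda\chi$.
\end{proposition}

\begin{proof}
We have $h_\mu=h+\mu\ell+\mu^2H(b)+\OO(\mu^3)$, with $\ell=kx(\tau-a)$. Let
\[
I_\mu[f]=\frac12\int_{h_\mu<E}f\,dx,\qquad J_\mu[f]=\partial_EI_\mu[f]=\frac12\sum_{h_\mu(x)=E}\frac{f(x)}{|h_\mu'(x)|}.
\]
The operator $J_0$ equals $J$ on even functions and vanishes on odd ones. From $\partial_\mu I_\mu[f]=-J_\mu[f\,\partial_\mu h_\mu]$ we get
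\begin{equation}\label{Imu}
I_\mu[f]=\begin{cases}
I_0[f]+\mu^2\big(\frac12J[\ell^2f]'-H(b)J[f]\big)+\OO(\mu^3),&f\text{ even},\\
-\mu J[\ell f]+\OO(\mu^2),&f\text{ odd}.
\end{cases}
\end{equation}

For a fixed quadratic form $U$, the integral $\oint\sgn(g_\mu)U\,dt$ vanishes at $\mu=0$, because $g_0$ is odd. Its derivative in $\mu$ is $4J_\mu[(U\partial_\mu g_\mu)\circ z_\mu]$. The middle term of $U_\mu$ is a time derivative, and contributes $-2\mu\sum_{h_\mu(x)=E}\sgn(h_\mu'(x))\,r(x)=-4\mu I_\mu[r']$ to $\Delta_1$. Therefore, with $\beta=\tau-a$,
\begin{equation}\label{D1}
\frac{\Delta_1}4=\int_0^\mu J_{\bar\mu}\Big[\big((W+\mu^2\widetilde W)\circ z_{\bar\mu}\big)(\beta+3\lambda\bar\mu^2)\Big]d\bar\mu-\mu I_\mu[r'].
\end{equation}
Now $W\circ z_\mu=x^2\chi+\mu W_1+\mu^2W(b)+\OO(\mu^3)$, where
\[
W_1=x\big[(a-1/n)(\tau-\rho)+(a-\rho/n)(\tau-1)\big],
\]
and $x^2\chi\beta=rh'$. The coefficient of $\mu$ in \eqref{D1} is thus $J[rh']-I_0[r']=0$, and that of $\mu^2$ vanishes by parity. By \eqref{J} and \eqref{Imu}, the coefficient of $\mu^3$ is $J[x^2\widetilde P]$ plus
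\begin{multline*}
\tfrac13\Big(\tfrac12J[(\ell^2r)']'-H(b)J[r']-J[\ell W_1\beta]'+W(b)J[\beta]\Big)-\tfrac12J[\ell^2r']'+H(b)J[r']\\
=\tfrac13J\big[W(b)\beta+2H(b)r'\big]+\tfrac13J\big[\ell\,(\ell'r-\ell r'-W_1\beta)\big]'.
\end{multline*}
Since $\ell'r-\ell r'-W_1\beta=xZ(\tau)$ and $\ell/h'=k/(2n(\tau-1))$, this equals $J[N]$.
\end{proof}

\begin{proposition}\label{second}
We have $\Delta_2(E,0)=2KB(E)+(\gamma_0+4t_0\gamma)E$, where $2t_0$ is the period of $X$, and $\gamma_0$ is independent of $E\in\Omega$ and of $\gamma$.
\end{proposition}

\begin{proof}
For $\mu=0$ both fields are linear. Take as angular variable the time $t$ of $X$ measured from the negative $y$-axis, which is constant on rays. Let $L=\log H$ and $s=\sgn g_0$. Then
\[
\frac{dL}{dt}=\ep s\varphi(t)+\ep^2(\varphi_2(t)+2\gamma)+\OO(\ep^3),\qquad \varphi=W/H,
\]
where $\varphi_2$ is the same in both zones because $s^2=1$. The term in $\ep^2$ gives $(\gamma_0+4t_0\gamma)E$.

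Along $X$ the slope $\tau=y/x$ satisfies $\dot\tau=2Q(\tau)$, so $\varphi\,dt=\chi\,d\tau/(2Q^2)$. Let $t_j(L)$ be the angle of $(x_j,x_j^n)$. The sign $s$ jumps to $s_j=(-1)^{j+1}$ at $t_j$, and to $-s_j$ at $t_j+t_0$. Put $L_1(t)=\int_0^ts\varphi\,dt$, computed on the unperturbed ellipse; then $L_1(2t_0)=0$. To first order, the switch at $t_j$ is delayed by $\ep L_1(t_j)\,dt_j/dL$, which changes $\int s\varphi\,dt$ by $-2\ep s_jEG_j'L_1(t_j)$. The opposite switch changes it by $2\ep s_jEG_j'L_1(t_j+t_0)$. The rest of $\Delta_2$ is therefore
\[
2E^2\sum_js_jG_j'C_j,\qquad C_j=\int_{t_j}^{t_j+t_0}s\varphi\,dt .
\]
If there is only one root $x_j$, then $s_j=1$ and $C_j=K$. If there are three, then
\[
C_1=K-2D,\quad C_2=K-2(G_3-G_1)=-S-D,\quad C_3=K-2(G_2-G_1)=D-S,
\]
and $\sum_js_jG_j'C_j=KG_1'+S'D-SD'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Since $\chi(a)\ne0$, we can choose $\widetilde W$ and $\lambda$ so that $\widetilde P=P/\al$. Choose $\gamma$ with $\gamma_0+4t_0\gamma=2K\delta$, take $\mu>0$ small, and put $\ep=2\mu^3/(K\al)$. Propositions \ref{first} and \ref{second} give
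\begin{equation}\label{approx}
\frac{\Delta}{2K\ep^2}=F(E)+\OO(\mu)
\end{equation}
on compact subsets of $\Omega$. So $\Delta$ changes sign near each of the $d$ zeros of $F$. As $\Delta$ is analytic, we obtain the limit cycles of {\bf(i)}. Hyperbolicity is treated in Step 4.

For {\bf(ii)} we work near the ellipse $H=E_2$, which touches $y=x^n$ at $\pm(1,1)$. The function $h_\mu$ has a nondegenerate maximum near $x=-1$, with value
\[
e(\mu)=E_2+\kappa\mu+\OO(\mu^2),\qquad \kappa=\ell(-1)=k(a-1)>0.
\]
The involution $(z,\mu)\mapsto(-z,-\mu)$ preserves $H$ and $U_\mu$ and reverses the sign of $g_\mu$. In particular, the maximum value of $h_\mu$ near $x=1$ is $e(-\mu)$.

\smallskip\noindent\emph{Step 1. An auxiliary system.}
Near $H=E_2$, consider the system that switches between $X^+$ and $X^-$ only at the two crossings near $\pm(x_3,x_3^n)$. It follows $X^+$ near $(-1,-1)$. Its displacement $\Delta^0=\ep\Delta_1^0+\cdots$ is analytic near $(E,\mu,\ep)=(E_2,0,0)$, and it agrees with $\Delta$ for fixed $E>E_2$ and small $\mu,\ep$. By analytic continuation of the Taylor coefficients, $\Delta_1^0=\OO(\mu^3)$ for all $E$ near $E_2$, and
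\begin{equation}\label{aux}
\frac{\Delta^0}{2K\ep^2}=F(E_2^+)+\OO(\mu)\qquad\text{for }E=E_2+\OO(\mu).
\end{equation}
A change of section conjugates the return map by an analytic map $E\mapsto E+\OO(\ep)$. Hence \eqref{aux} also holds on the ray $\Gamma$ through $(-1,-1)$.

\smallskip\noindent\emph{Step 2. The short arcs.}
Since $H_y(-1,-1)=2(c-1)>0$, for small $w>0$ the ellipse $H=e(\mu)-w$ has a short arc in $g_\mu<0$ near $(-1,-1)$. Let $\Psi(w,\mu)=-2\int U_\mu\,dt$ along this arc. By the Morse lemma,
\[
\Psi(w,\mu)=\sqrt w\,\psi(w,\mu),\qquad \psi=\psi_0+\psi_1w+\psi_2\mu+\cdots\ \text{ analytic}.
\]
For $E=E_2-w$ fixed and $\mu$ small, the symmetry gives
\begin{equation}\label{short}
\Delta_1-\Delta_1^0=\Psi(e(\mu)-E,\mu)-\Psi(e(-\mu)-E,-\mu).
\end{equation}
The coefficient of $\mu$ on the right is $\kappa\psi_0w^{-1/2}+(2\psi_2+3\kappa\psi_1)w^{1/2}+\OO(w^{3/2})$. It must vanish, so $\psi_0=0$ and $\psi_2=-\frac32\kappa\psi_1$. The part of $\Psi(e(\mu)-E,\mu)$ of lowest degree in $(w,\mu)$ is then $\psi_1(w+\kappa\mu)^{1/2}(w-\kappa\mu/2)$. Hence the coefficient of $\mu^3$ in \eqref{short} is $\frac14\kappa^3\psi_1w^{-3/2}+\OO(w^{-1/2})$. Comparing with Proposition \ref{first} and \eqref{pole}, we find $\psi_1>0$.

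\smallskip\noindent\emph{Step 3. Orbits with four crossings.}
Near $(-1,-1)$, let $H^\pm$ be the analytic first integral of $X^\pm$ that equals $H$ on $\Gamma$. Then
\begin{equation}\label{Hpm}
H^\pm(z)=H(z)\mp\ep\int_\Gamma^zU_\mu\,dt+\OO(\ep^2).
\end{equation}
The functions $h^\pm=H^\pm\circ z_\mu$ are strictly concave near $-1$. Their maximum values are $e(\mu)+\OO(\mu^3)$, and their maximum points are $\OO(\mu^3)$ apart. For
\[
\mu^{5/2}\le u\le\sqrt{7\kappa\mu/4},
\]
consider the short arc of $X^-$ in $g_\mu<0$ on which $H^-=\max h^--u^2$. Its ends lie on opposite sides of both maximum points, at a distance of order $u\gg\mu^3$. So $(h^+)'$ and $(h^-)'$ have the same sign at each end. These are the signs of $X^\pm\cdot\nabla g_\mu$, so both ends are crossing points. By concavity, the forward $X^+$-orbit of the exit point and the backward $X^+$-orbit of the entry point leave a fixed neighborhood of $(-1,-1)$ without meeting the curve again.

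During the turn that follows, $H\ge E_2-\frac34\kappa\mu+\OO(\mu^2)>e(-\mu)$. So the orbit misses the curve near $(1,1)$, and follows the auxiliary system until it is back near $(-1,-1)$. Let $\Delta^*(u)$ be the value of $H^+$ on its return minus the value at the entry point. Each zero of $\Delta^*$ gives a crossing periodic orbit with exactly four crossing points.

Along the short arc, the increment of $H^+$ equals that of $H^+-H^-$. It is analytic and odd in $u$, and by \eqref{Hpm} it equals $\ep u\,(\psi(u^2,\mu)+\OO(\ep))$. Adding \eqref{aux}, we get
\begin{equation}\label{layer}
\frac{\Delta^*(u)}{2K\ep^2}=F(E_2^+)+\OO(\mu)+\frac{\al u}{4\mu^3}\Big[\psi_1\Big(u^2-\frac32\kappa\mu\Big)+\OO(\mu^2)\Big].
\end{equation}
At $u=\mu^{5/2}$, $u=\mu$ and $u=\sqrt{7\kappa\mu/4}$ this has the sign of $F(E_2^+)$, $-\al$ and $\al$, respectively. If $\al F(E_2^+)>0$, the analytic function $\Delta^*$ changes sign twice, and we obtain two more limit cycles.

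\smallskip\noindent\emph{Step 4. Hyperbolicity.}
All the expansions above are analytic in $\delta$. On the compact intervals used, the $\delta$-derivatives of \eqref{approx} and \eqref{layer} are $E+o(1)$ and $E_2+o(1)$ as $\mu\to0$. Fix $\mu$ so small that they are positive. By Sard's theorem, an arbitrarily small change of $\delta$ makes all the zeros in these intervals simple, and such a change preserves the sign changes.
\end{proof}

\section{Bifurcation of limit cycles}\label{sec:proof}

Theorem \ref{main} follows at once from Theorem \ref{main2} and the next result.

\begin{proposition}\label{count}
There are $1<a<n$ and $\rho>a$ with $K\ne0$, and there are $\al<0$, $\delta$ and $P$, such that $F(E_2^+)<0$ and $F$ has at least $3$, $10$ and $2$ zeros of odd multiplicity in $(0,E_1)$, $(E_1,E_2)$ and $(E_2,\infty)$, respectively.
\end{proposition}

We shall take $(a,\rho)$ close to $(n,\rho_0)$, where
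\[
\rho_0=\frac{n(2n+1)}{n+2}>n.
\]
At $a=n$ the ellipses degenerate into pairs of lines, $E_1=0$, $E_2=m^2$, and $h=p^2$ with $p=x(\tau-n)$. The minimum of $h$ at $a^{1/m}$ stays nondegenerate. By the Morse lemma with parameters, for $f$ analytic near $n^{1/m}$ we have
\[
\sum_{j=2,3}\frac{f(x_j)}{|h'(x_j)|}=\frac{V[f](E)}{\sqrt{E-E_1}},\qquad V[f]=\sum_{i\ge0}V_i[f]\,(E-E_1)^i,
\]
and both $V[f]$ and the signed sum $\sum_{j=2,3}f(x_j)/h'(x_j)$ are analytic in $(E,a)$ near $(0,n)$.

\begin{lemma}\label{limit}
The following statements hold.
\begin{itemize}
\item[{\bf a.}] $S=-\theta_0/E+\widehat S$, where $\theta_0(a,\rho)$ and $\widehat S(E,a,\rho)$ are analytic near $(n,\rho_0)$ and $(0,n,\rho_0)$.
\item[{\bf b.}] At $(a,\rho)=(n,\rho_0)$ we have
\[
\theta_0=0,\quad\partial_\rho\theta_0\ne0,\quad S_1:=\widehat S'(0)<0,\quad (\widehat S+G_1)'(0)<0,\quad N(0)>0.
\]
\item[{\bf c.}] At $a=n$, the map $P\mapsto\big(P(0),V_0[x^2P],V_1[x^2P],V_2[x^2P]\big)$ is an isomorphism from the polynomials of degree at most $3$ onto $\R^4$. The preimage of $(0,0,0,1)$ is $v\,\tau(n-\tau)$ with $v>0$.
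\end{itemize}
\end{lemma}

\begin{proof}
{\bf(a)} By \eqref{N0}, $E^2(G_2+G_3)'=\theta_0+\theta_1E+\theta_2E^2+\cdots$ is analytic in $(E,a,\rho)$. For $a<n$ and $E=0$, the slopes $x_2^m,x_3^m$ continue to the roots $c\pm i\eta$ of $Q$. So $\theta_1$ is the sum of all the residues of $\chi/(2Q^2)$, which is zero. The constant of integration is analytic in $(a,\rho)$, because at a fixed small $E>0$ the expression
\begin{equation}\label{tails}
G_2+G_3-K=\int_{-\infty}^{x_2^m}\frac{\chi\,d\tau}{2Q^2}-\int_{x_3^m}^\infty\frac{\chi\,d\tau}{2Q^2}
\end{equation}
does not involve a neighborhood of $\tau=n$. Finally, $x_1^2$ is analytic near $E=0$, and so is $G_1$.

{\bf(b)} Let $a=n$. Near $x=n^{1/m}$ expand $f/p'=\sum_i\phi_i[f]\,p^i$, where $\phi_i[f]$ is the residue of $fp^{-i-1}dx$. Since $h'=2pp'$, we have $V_i[f]=\phi_{2i}[f]$ and $\theta_i=\phi_{2i+1}[N_0]$. Put $\nu=1/m$ and $\tau=n(1+\zeta)$, so that $p=n^{1+\nu}\zeta(1+\zeta)^\nu$. Write $\doteq$ for equality up to a positive factor depending only on $n$ and $i$, and $[\zeta^i]$ for the coefficient of $\zeta^i$. Changing variables in the residue gives
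\begin{equation}\label{res}
\phi_i[N_0]\doteq[\zeta^i]\big\{\chi(\tau)(1+\zeta)^{(3-i)\nu}\big\},\qquad
\phi_i[x^2P]\doteq[\zeta^i]\big\{P(\tau)(1+\zeta)^{(2-i)\nu-1}\big\}.
\end{equation}
Thus $\theta_0\doteq n\chi'(n)+2\nu\chi(n)=n(2n+1)-(n+2)\rho$, which proves the first two claims.

For $\rho=\rho_0$ we have $\chi(n)<0$ and $\chi(\tau)=\chi(n)\big(1-2\nu\zeta-(1+\nu)(1+3\nu)\zeta^2\big)$. Hence
\begin{align*}
\theta_2&\doteq\chi(n)\left[\binom{-2\nu}5-2\nu\binom{-2\nu}4-(1+\nu)(1+3\nu)\binom{-2\nu}3\right]\\
&=-\frac{(1+3\nu)(2+3\nu)}5\,\chi(n)\binom{-2\nu}3<0.
\end{align*}
Also $G_1'(0)\ge0$, because $\chi(0)>0$. Since $S_1=\theta_2-2G_1'(0)$, the next two claims follow. At $a=n$ we have $k=2m$ and $H(b)=m^2$, and \eqref{N} gives
\[
3N(0)=-(n^2-1)\Big(n-\frac\rho n\Big)-\frac{m^2\rho}n+m\Big[\Big(n-\frac2n\Big)\rho+n\Big]=mn(\rho-n)>0 .
\]

{\bf(c)} If $P$ vanishes at $\tau=0$, then $P=(1+\zeta)(c_0+c_1\zeta+c_2\zeta^2)$. By \eqref{res}, $V_0[x^2P]\doteq c_0$ and $V_1[x^2P]\doteq c_2$. If these vanish too, then $P=c_1\tau(\tau-n)/n^2$ and $V_2[x^2P]\doteq c_1\binom{-2\nu}3\doteq-c_1$. This proves both assertions.
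\end{proof}

We now magnify a neighborhood of $E_1$. Put
\[
E_1=\om^2,\qquad E=\om^2\sigma^2,\qquad \sigma^2=1+T^2 .
\]
By \eqref{E1}, $a=n+\OO(\om^2)$ is an analytic function of $\om^2$, with $a<n$ for small $\om>0$. Near $E_1$ we have $F=F_1$ on the left and $F=F_1+F_2$ on the right, where
\begin{gather*}
F_1=\frac{(\al N+x^2P+N_0)(x_1)}{h'(x_1)}+\delta E,\qquad
F_2=\frac{\mathcal V(E)}{\sqrt{E-E_1}}+E^2\widehat S'\,\frac DK+\theta_0\,\frac{D+ED'}K,\\
\mathcal V=V[\al N+x^2P]-\frac{\widehat S}K\,V[N_0]=\sum_{i\geq0}\mathcal V_i\,(E-E_1)^i .
\end{gather*}
Here we used $E^2D'=V[N_0]/\sqrt{E-E_1}$, which also gives
\begin{equation}\label{D}
\om^3D=\int_0^T\frac{2\,V[N_0]\big(\om^2(1+\xi^2)\big)}{(1+\xi^2)^2}\,d\xi .
\end{equation}
So there are convergent expansions
\begin{equation}\label{exp}
F_1=f_0+f_2T^2+f_4T^4+\cdots,\qquad F_2=f_{-1}T^{-1}+f_1T+f_3T^3+\cdots,
\end{equation}
where $T>0$ on the right of $E_1$, and $T^2=E/E_1-1$ is negative on the left.

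\begin{lemma}\label{flat}
For every small $\om>0$ there are $\rho,\al,\delta,P$ such that $K\neq0$,
\[
f_{-1}=f_0=\dots=f_5=0,\qquad f_6>0,
\]
and $f_{-1},\dots,f_5$ are local coordinates in the space of parameters $(\rho,\al,\delta,P)$. As $\om\to0$ we have $\rho\to\rho_0$, the quotients $\al/\om^{n+2}$ and $\delta/\om^{n-1}$ tend to negative numbers, and $P/\om$ tends to a positive multiple of $\tau(n-\tau)$.
\end{lemma}

\begin{proof}
The quotient $\om^2/\eta^2$ is analytic in $\om$ and equals $n^{2/m}$ at $\om=0$. By \eqref{K}, $\om^3K$ is analytic in $(\om,\rho)$, and at $\om=0$ it takes the value
\[
\frac\pi4\,n^{3/m}\chi(n)=\frac\pi2\,V_0[N_0]\neq0 .
\]
In particular $1/K=\OO(\om^3)$. By \eqref{D}, $D/K$ is analytic in $(T,\om,\rho)$, and at $\om=0$
\begin{equation}\label{DK}
\frac DK=\frac2\pi\Big(\arctan T+\frac T{1+T^2}\Big),\qquad \frac{D+ED'}K=\frac2\pi\Big(\arctan T+\frac1T\Big).
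\end{equation}

Introduce new parameters $q=(q_1,\dots,q_7)$ by
\begin{gather*}
\al=\om^{n+2}q_1,\qquad P(0)=\om^nq_2,\qquad \delta=\om^{n-1}q_3,\\
\theta_0=\om^4q_4,\qquad \mathcal V_0=\om^5q_5,\qquad \mathcal V_1=\om^3q_6,\qquad \mathcal V_2=\om q_7 .
\end{gather*}
By Lemma \ref{limit}, for $q$ in a bounded set and $\om$ small, these equations determine first $\rho$ and then $P$ as analytic functions of $(q,\om)$, with
\begin{equation}\label{P}
\rho=\rho_0+\OO(\om^2),\qquad P=\om\,q_7v\,\tau(n-\tau)+\OO(\om^3).
\end{equation}
For fixed $\om>0$ this is a regular change of parameters.

The function $\om^{-4}TF_2$ is analytic in $(T^2,q,\om)$. By \eqref{DK}, its value at $\om=0$ is
\[
q_5+q_6T^2+q_7T^4+\frac{2S_1}\pi\Big(2T^2+\frac83T^4+\frac8{15}T^6\Big)+\frac{2q_4}\pi\Big(1+T^2-\frac{T^4}3+\frac{T^6}5\Big)+\OO(T^8).
\]
The coefficients of $1,T^2,T^4,T^6$ form an invertible affine function of $(q_4,\dots,q_7)$. At the point where they vanish,
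\[
q_4=-\frac83S_1,\qquad q_7=-\frac{64}{9\pi}S_1>0 .
\]

Next, $x_1=(\om\sigma/n)(1+\OO(\om^2))$ and $h'(x_1)=2n\om\sigma(1+\OO(\om^2))$. By \eqref{P}, $\om^{-n-1}F_1$ is analytic in $(\sigma,q,\om)$ near $\sigma=1$, and its value at $\om=0$ is
\begin{equation}\label{five}
\frac{N(0)q_1}{2n}\,\sigma^{-1}+\frac{q_2}{2n^3}\,\sigma+q_3\sigma^2+\frac{q_7v}{2n^{n+1}}\,\sigma^n+\frac{m\rho_0}{4n^{n+3}}\,\sigma^{n+1}.
\end{equation}
By Descartes' rule of signs, no nontrivial combination of $\sigma^{-1},\sigma,\sigma^2$ has a triple positive zero. So there is exactly one $(q_1,q_2,q_3)$ for which \eqref{five} vanishes to order at least three at $\sigma=1$. The last two coefficients of \eqref{five} are positive, so its coefficients change sign at most three times. Descartes' rule now forces $q_1<0$, $q_2>0$ and $q_3<0$. It also shows that $\sigma=1$ is the only positive zero and that its order is exactly three. Hence \eqref{five} is positive for $\sigma>1$, and its coefficient of $T^6$ is positive.

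We have shown that the map
\[
q\longmapsto\big(\om^{-n-1}(f_0,f_2,f_4),\ \om^{-4}(f_{-1},f_1,f_3,f_5)\big)
\]
is analytic in $(q,\om)$ and is an affine isomorphism for $\om=0$. At its zero, $q_1$ and $q_3$ are negative, while $q_7$ and the limit of $\om^{-n-1}f_6$ are positive. The Implicit Function Theorem and \eqref{P} complete the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
Start with the parameters of Lemma \ref{flat}. We claim that, for $\om$ small, $F$ takes the following signs, listed in order of increasing $E$.

\smallskip
(1) \emph{$F>0$ just to the right of $E_1$.} This holds because $f_6>0$.

(2) \emph{$F(E_*)<0$ for a small $E_*>0$ independent of $\om$.} At a fixed $E_*$, the two integrals in \eqref{tails} stay bounded as $\om\to0$, and so do $S$, $K-D$ and $D'$, while $|K|\to\infty$. Since $\al,\delta,P\to0$, we get $F(E_*)\to E_*^2(G_1+\widehat S)'(E_*)$. This is negative for small $E_*$ by Lemma \ref{limit}(b).

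(3) \emph{$F(E_2-\om^3)>0$.} Since $N_0(1)=0$, formula \eqref{N0} shows that the $G_j'$ are bounded near $E_2$, uniformly in $\om$. So is $B$, because $S$, $1/K$ and $D/K$ are bounded. At $E=E_2-\om^3$ the distances from $x_1$ and $x_2$ to $1$ are of order $\om^{3/2}$. Hence $\al J[N]=\OO(\om^{n+2-9/2})\to0$. On the other hand $P(1)/\om$ has a positive limit, so $J[x^2P]$ is positive and of order $\om^{-1/2}$.

(4) \emph{$F\to-\infty$ as $E\to E_2^-$.} This follows from \eqref{pole} and $\al<0$, since the other terms of $F$ are $\OO((E_2-E)^{-1/2})$.

(5) \emph{$F(E_2^+)<0$, and $F>0$ at some point of $(E_2,\infty)$.} As $\om\to0$, the outer branch of $F$ tends locally uniformly to $N_0(x_3)/h'(x_3)$, computed at $(n,\rho_0)$. This has the sign of $x_3^m-\rho_0$, so it is positive for large $E$. At $E=E_2$ we have $p(x_3)=m$, and $p$ is increasing for $x>1$. So it suffices to check that $p(\rho_0^{1/m})>m$. As $\rho_0-n=nm/(n+2)$, this inequality is equivalent to
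\[
(1+2/n)^n<2n+1 .
\]
For $n=3$ it reads $125/27<7$. For $n\ge5$ the left side is less than $\exp(2)<11$.

(6) \emph{$F\to-\infty$ as $E\to\infty$.} Indeed $\delta<0$ and $E\sim x_3^{2n}$, while the other terms of \eqref{F} are $\OO(x_3^{n+1})$.

\smallskip
Fix such an $\om$, and with it $a$, $E_1$ and $E_2$. By (1)--(6), $F$ changes sign at least three times in $(E_1,E_2)$ and twice in $(E_2,\infty)$. These sign changes persist under small variations of $(\rho,\al,\delta,P)$, and so do the conditions $\rho>a$, $K\ne0$, $\al<0$ and $F(E_2^+)<0$.

Now use $f_{-1},\dots,f_5$ as coordinates. Successively for $j=5,4,\dots,-1$, give $f_j$ a nonzero value of sign $(-1)^j$, keeping the other coordinates fixed. Take it so small that all the sign changes already found persist. By \eqref{exp}, each of these seven steps reverses the sign of $F$ immediately to the right of $E_1$, and so creates a new sign change in $(E_1,E_2)$.

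Immediately to the left of $E_1$, the sign of $F$ is that of $(-1)^if_{2i}$, where $f_{2i}$ is the first nonzero even coefficient. This sign is reversed at the steps $j=4,2,0$, which creates three sign changes in $(0,E_1)$.

Altogether there are $3$, $7+3$ and $2$ sign changes in the three components of $\Omega$. Since $F$ is analytic on $\Omega$, each of them gives a zero of odd multiplicity.
\end{proof}

\end{document}
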